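\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\diver}{{\rm div}\,}
\newcommand{\Diver}{{\rm Div}\,}
\newcommand{\grad}{{\rm grad}\,}
\newcommand{\noin}{\noindent}
\newcommand{\W}{{\cal W}^{1,1}(M)}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}

\begin{document}

\title{The Bessa--Montenegro Extension of Barta's Theorem\\ without Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessa and Montenegro bounded the fundamental tone of a Riemannian
manifold from below by $\inf(\Diver X-|X|^{2})$, and showed that on a
compact manifold the supremum of these bounds is the first
eigenvalue. We prove their theorem from the Riesz representation
theorem and the chain rule. No compact embedding, elliptic regularity
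or strong maximum principle is needed. A small change in the argument
gives equality on every manifold.
\end{abstract}

\section{Introduction}

Given a smooth connected Riemannian manifold $M$, let
$C_{0}^{\infty}(M)$ be the space of smooth functions with compact
support in its interior, and let $H$ be the completion of this space
in the norm $\|f\|^{2}=\int_{M}f^{2}+\int_{M}|\grad f|^{2}$. The number
\[
\lambda^{\ast}(M)=\inf\left\{\frac{\int_{M}|\grad f|^{2}}{\int_{M}f^{2}}
\,;\ f\in H\setminus\{0\}\right\}
\]
is called the fundamental tone. For compact $M$ it is the Rayleigh
expression for the first (Dirichlet) eigenvalue and, as in \cite{BM},
it is then also written $\lambda_{1}(M)$. Every test function bounds
$\lambda^{\ast}(M)$ from above. The classical source of bounds from
below is the following result.

\begin{theorem}[Barta, \cite{barta}]
Suppose that $M$ is compact with smooth non-empty boundary. Every
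continuous $f$ that vanishes on $\partial M$ and is positive and
$C^{2}$ in the interior satisfies
$\inf(-\triangle f/f)\leq\lambda_{1}(M)\leq\sup(-\triangle f/f)$.
\end{theorem}

The quotient $-\triangle f/f$ equals $\diver X-|X|^{2}$ for
$X=-\grad\log f$. Protter \cite{protter} and Hersch \cite{hersch}
admitted general vector fields $X$ on Euclidean domains. Bessa and
Montenegro treated arbitrary manifolds and the following class of
fields.

\begin{definition}\label{def}
A locally integrable vector field $X$ belongs to $\W$ when some
$\Diver X\in L^{1}_{loc}(M)$ satisfies
\[
\int_{M}\phi\,\Diver X=-\int_{M}\langle\grad\phi,X\rangle
\qquad\mbox{for all }\phi\in C_{0}^{\infty}(M).
\]
\end{definition}

Local conditions refer to the interior of $M$ (but see Remark
\ref{boundary}). Since $\Diver X$ is defined only almost everywhere,
infima over $M$ are essential infima.

\begin{theorem}[Bessa--Montenegro, {\cite[Theorem 1.7]{BM}}]\label{main}
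On every Riemannian manifold $M$,
\begin{equation}\label{ineq}
\lambda^{\ast}(M)\geq\sup_{X\in\W}\ \inf_{M}\,(\Diver X-|X|^{2}).
\end{equation}
For compact $M$ with smooth boundary, the right-hand side equals
$\lambda_{1}(M)$.
\end{theorem}

The inequality is an integration by parts, and we prove it in the
classical way, by completing a square. The analysis is all in the
equality. In \cite{BM} it is obtained from $X=-\grad\log v$, where $v$
is a first eigenfunction. The same field appears in the
Protter--Hersch principle and in Brasco's dual formula
\cite[Theorem 1.3 and the remark after it]{brasco}. The computation
with this field is short, but it rests on three theorems: Rellich's
compactness theorem to produce $v$, elliptic regularity to
differentiate it, and the strong maximum principle or Harnack's
inequality to divide by it.

The purpose of this note is to remove all three. A supremum can be
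approached from below, so we fix $0<\lambda<\lambda_{1}(M)$ and replace
the eigenvalue problem by the coercive linear problem
\begin{equation}\label{linear}
-\triangle u=\lambda\,(1+u),\qquad u\in H.
\end{equation}
The Riesz representation theorem solves it. One test function shows
that $u\geq0$, so that dividing by $1+u$ is harmless. A second shows
that $X=-\grad u/(1+u)$ satisfies $\Diver X-|X|^{2}=\lambda$. This is
the whole proof, and it is carried out in Section 2.

The argument uses nothing about $M$ except that its volume is finite.
Replacing the constant $1$ by a suitable positive function removes
that hypothesis too.

\begin{theorem}\label{general}
Equality holds in $(\ref{ineq})$ for every Riemannian manifold,
whatever its volume or boundary, and whether or not it is complete.
\end{theorem}

The construction also solves a quasi-linear equation.

\begin{corollary}\label{quasi}
If $M$ has finite volume and $0<\lambda<\lambda^{\ast}(M)$, then
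$\triangle U-|\grad U|^{2}=\lambda$ has a weak solution $U\in H$.
\end{corollary}

\begin{remark}
{\rm The ingredients are known. What we offer is their use as a
self-contained proof of Theorem \ref{main}.
\begin{enumerate}
\item The logarithmic substitution that links (\ref{linear}) to
Corollary \ref{quasi} was used by Kazdan and Kramer \cite{KK}, and for
weak solutions on Euclidean domains by Abdellaoui, Dall'Aglio and
Peral \cite{ADP}. For smooth compact $M$ the corollary is the case of
constant data in \cite[Theorem 1.14]{BM}, where it is an application
and is argued from the spectrum of $-\triangle-\lambda$. Here the
equation comes first and yields the main theorem. Testing with the
negative part is the usual proof of the weak maximum principle
\cite[Section 8.1]{GT}.
\item For open manifolds, Theorem \ref{general} also follows from the
existence of positive solutions of $\triangle v+\lambda^{\ast}(M)v=0$,
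see Fischer-Colbrie and Schoen \cite{FCS} and Sullivan
\cite{sullivan}. That route uses an exhaustion, Harnack's inequality
and elliptic estimates.
\item Jaye, Maz'ya and Verbitsky \cite{JMV} characterized the
non-negativity of $-\triangle-\sigma$ on a Euclidean open set, for any
distribution $\sigma$, by the existence of $X\in L^{2}_{loc}$ with
$\diver X-|X|^{2}\geq\sigma$ in the sense of distributions.
\end{enumerate}}
\end{remark}

\section{Barta's theorem for vector fields}

\noin{\bf Theorem \ref{main}} {\em On every Riemannian manifold $M$,
\[
\lambda^{\ast}(M)\geq\sup_{X\in\W}\ \inf_{M}\,(\Diver X-|X|^{2}).
\]
For compact $M$ with smooth boundary, the right-hand side equals
$\lambda_{1}(M)$.}

\vspace{.3cm}

\noin{\bf Proof:} Write $\lambda^{\ast}=\lambda^{\ast}(M)$. Suppose
that $X\in\W$ and $\mu\in\mathbb{R}$ satisfy
$\Diver X-|X|^{2}\geq\mu$. For $f\in C_{0}^{\infty}(M)$,
\[
\mu f^{2}\leq f^{2}(\Diver X-|X|^{2})+|\grad f+fX|^{2}
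=|\grad f|^{2}+f^{2}\,\Diver X+\langle\grad f^{2},X\rangle .
\]
The integrals of the last two terms cancel by Definition \ref{def}.
Hence $\mu\leq\lambda^{\ast}$, which is (\ref{ineq}).

Now let $M$ be compact, or merely of finite volume. If
$\lambda^{\ast}=0$, then $X=0$ gives equality. Otherwise fix
$0<\lambda<\lambda^{\ast}$ and put
\[
Q(f,h)=\int_{M}\big(\langle\grad f,\grad h\rangle-\lambda fh\big).
\]
Since
$Q(f,f)\geq(1-\lambda/\lambda^{\ast})\int_{M}|\grad f|^{2}
\geq(\lambda^{\ast}-\lambda)\int_{M}f^{2}$,
the form $Q$ is an inner product on $H$ equivalent to the original
one. The volume is finite, so $h\mapsto\lambda\int_{M}h$ is a bounded
functional, and the Riesz theorem represents it as $Q(u,\cdot)$ for
some $u\in H$. That is,
\begin{equation}\label{weak}
\int_{M}\langle\grad u,\grad h\rangle=\lambda\int_{M}(1+u)\,h
\qquad\mbox{for all }h\in H.
\end{equation}
We use two test functions, both of which lie in $H$ by the chain rule
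(Lemma \ref{chain}).

First take $h=u^{-}=\max\{-u,0\}$. Then
$-Q(u^{-},u^{-})=Q(u,u^{-})=\lambda\int_{M}u^{-}\geq0$, so $u^{-}=0$.
Thus $u\geq0$, and the field
\[
X=-\frac{\grad u}{1+u}
\]
belongs to $L^{2}(M)$.

Next take $h=\phi/(1+u)$ with $\phi\in C_{0}^{\infty}(M)$. Its gradient
is $(\grad\phi+\phi X)/(1+u)$, so (\ref{weak}) becomes
\[
-\int_{M}\langle X,\grad\phi\rangle-\int_{M}\phi\,|X|^{2}
=\lambda\int_{M}\phi .
\]
This says that $X\in\W$ and $\Diver X-|X|^{2}=\lambda$. Letting
$\lambda\nearrow\lambda^{\ast}$ finishes the proof. \hfill$\Box$

\vspace{.3cm}

The chain rule is standard, see \cite[Section 7.4]{GT}. We include
its proof to show that it involves only dominated convergence.

\begin{lemma}\label{chain}
Let $u\in H$.
\begin{enumerate}
\item[a)] If $F\in C^{\infty}(\mathbb{R})$, $F(0)=0$ and $F'$ is
bounded, then $F(u)\in H$ and $\grad F(u)=F'(u)\,\grad u$.
\item[b)] $u^{-}\in H$ and $\grad u^{-}=-{\bf 1}_{\{u<0\}}\,\grad u$.
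\item[c)] If $u\geq0$ and $\phi\in C_{0}^{\infty}(M)$, then
$\phi/(1+u)\in H$, and the quotient rule gives its gradient.
\end{enumerate}
\end{lemma}

\noin{\bf Proof:} a) Let $|F'|\leq C$ and choose
$u_{k}\in C_{0}^{\infty}(M)$ converging to $u$ in $H$ and almost
everywhere. Then $F(u_{k})\in C_{0}^{\infty}(M)$,
$|F(u_{k})-F(u)|\leq C|u_{k}-u|$, and
\[
|\grad F(u_{k})-F'(u)\,\grad u|\leq
C\,|\grad u_{k}-\grad u|+|F'(u_{k})-F'(u)|\,|\grad u| .
\]
Both upper bounds tend to $0$ in $L^{2}$.

b) Take a smooth $F$ with $F=0$ on $[0,\infty)$ and $F'=-1$ on
$(-\infty,-1]$. By a), $F(ku)/k\in H$, with gradient
$F'(ku)\,\grad u$. By dominated convergence these tend in $L^{2}$ to
$u^{-}$ and $-{\bf 1}_{\{u<0\}}\,\grad u$ as $k\to\infty$.

c) Take $F$ as in a) with $F(t)=-t/(1+t)$ for $t\geq0$. Then
$\phi/(1+u)=\phi+\phi\,F(u)$. Multiplication by $\phi$ maps $H$ to $H$
and obeys the product rule, as one sees by density. \hfill$\Box$

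\begin{remark}\label{boundary}
{\rm Let $M$ be compact with smooth non-empty boundary. The fields
constructed above have $X\in L^{2}(M)$ and $\Diver X\in L^{1}(M)$, so
the equality persists if Definition \ref{def} is read as requiring
integrability up to $\partial M$. The field $-\grad\log v$ of the
first eigenfunction is not integrable there, because
$\log v\to-\infty$ along each normal geodesic. On the other hand, that
field shows that the supremum over fields integrable locally in the
interior is attained. Theorem \ref{main} does not assert attainment,
and our argument does not give it.}
\end{remark}

\section{Further applications}

\subsection{Proof of Theorem \ref{general}}

\noin{\bf Theorem \ref{general}} {\em Equality holds in
$(\ref{ineq})$ for every Riemannian manifold, whatever its volume or
boundary, and whether or not it is complete.}

\vspace{.3cm}

\noin{\bf Proof:} As before, we may assume $\lambda^{\ast}>0$ and fix
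$0<\lambda<\lambda^{\ast}$. Let
$\{\chi_{j}\}_{j\geq1}\subset C_{0}^{\infty}(M)$ be a locally finite
partition of unity on the interior of $M$, and set
\[
w=\sum_{j}\frac{2^{-j}\,\chi_{j}}
{1+\|\triangle\chi_{j}+\lambda\chi_{j}\|_{L^{2}}},
\qquad g=\triangle w+\lambda w .
\]
In the interior $w$ is smooth and positive, and $\|g\|_{L^{2}}\leq1$.
The Riesz theorem gives $u\in H$ with $Q(u,h)=\int_{M}|g|\,h$ for all
$h\in H$, and the choice $h=u^{-}$ again shows that $u\geq0$. Put
\[
v=w+u\geq w>0,\qquad X=-\frac{\grad v}{v}\in L^{2}_{loc}(M).
\]
If $h\in H$ has compact support in the interior, then
$\int_{M}\langle\grad w,\grad h\rangle=\int_{M}(\lambda w-g)\,h$.
(Approximate $h$ by smooth functions and multiply them by a fixed
cut-off.) Adding the equation for $u$, we get
\begin{equation}\label{super}
\int_{M}\langle\grad v,\grad h\rangle
=\int_{M}(\lambda v+|g|-g)\,h .
\end{equation}
Given $\phi\in C_{0}^{\infty}(M)$, choose a non-negative
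$\chi\in C_{0}^{\infty}(M)$ equal to $1/w$ near the support of $\phi$.
Then $h=\phi/v=\chi\phi/(1+\chi u)$ lies in $H$ by Lemma
\ref{chain}\,c), and $\grad h=(\grad\phi+\phi X)/v$. With this $h$,
equation (\ref{super}) reads
\[
-\int_{M}\langle X,\grad\phi\rangle
=\int_{M}\phi\,\Big(|X|^{2}+\lambda+\frac{|g|-g}{v}\Big).
\]
The function in parentheses is locally integrable, since
$0\leq(|g|-g)/v\leq2|g|/w$. Therefore $X\in\W$ and
$\Diver X-|X|^{2}\geq\lambda$, and we let
$\lambda\nearrow\lambda^{\ast}$. \hfill$\Box$

\subsection{Proof of Corollary \ref{quasi}}

Let $u\geq0$ be the solution of (\ref{weak}) and put $U=-\log(1+u)$.
By Lemma \ref{chain}\,a), with $F(t)=-\log(1+t)$ for $t\geq0$, we have
$U\in H$ and $\grad U=X$. The identity $\Diver X-|X|^{2}=\lambda$ from
Section 2 is the weak form of
$\triangle U-|\grad U|^{2}=\lambda$. \hfill$\Box$

\end{document}
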